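# A short proof of the Gu–Lau theorems on critical Besov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Lau found two self-similar sets, the eyebolted Vicsek cross and the Sierpiński sickle, on which the critical Besov spaces behave anomalously. We give a short, self-contained proof of both of their theorems. It uses inequalities on the first-level network in place of their theory of quotient networks and their asymptotic analysis of resistances. We also show that their general formula for the second critical exponent, and $L^2$-density at that exponent, hold without their hypotheses on quotient networks.

## 1. Introduction

### Setting

Let $K\subset\mathbb R^d$ be a connected post-critically finite (p.c.f.) self-similar set, generated by $F_i(x)=\rho x+\xi_i$, $1\le i\le N$. Let $V_0$ be its boundary, with $|V_0|\ge2$. For a word $w=w_1\cdots w_n$, write
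$$F_w=F_{w_1}\circ\dots\circ F_{w_n},\qquad K_w=F_w(K),\qquad u_w=u\circ F_w.$$
Put $V_n=\bigcup_{|w|=n}F_w(V_0)$ and $V_*=\bigcup_nV_n$. The *primal energies* are
$$E_0(f)=\sum_{\{p,q\}\subset V_0}(f(p)-f(q))^2,\qquad E_n(u)=\sum_{|w|=n}E_0(u_w).$$

We use the basic facts about p.c.f. sets [Ki, Ch. 1]. The sets $V_n$ increase, and $V_*$ is dense in $K$. Distinct $n$-cells $K_v,K_w$ meet only in $F_v(V_0)\cap F_w(V_0)$. The graph underlying $E_n$ is connected.

Let $\mu$ be the self-similar probability measure with $\mu(K_w)=N^{-|w|}$, and let $\alpha=\log N/\log(1/\rho)$. The Besov space $B^\sigma=B^\sigma_{2,\infty}$ consists of the $u\in L^2(\mu)$ with
$$I_u(r):=\iint_{|x-y|<r}(u(x)-u(y))^2\,d\mu(x)\,d\mu(y)=O(r^{\alpha+2\sigma}).$$
These spaces decrease as $\sigma$ increases. The critical exponents are
$$\sigma^*=\sup\{\sigma: B^\sigma\cap C(K)\text{ is dense in }C(K)\},$$
$$\sigma^\#=\sup\{\sigma: B^\sigma\text{ contains a nonconstant function}\}.$$

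A Dirichlet form is *self-similar* if $\mathcal E(u)=\sum_i\tau_i^{-1}\mathcal E(u_i)$ on its domain, for some $\tau_i>0$. It arises by *reverse recursion* if it is the limit of compatible networks on the sets $V_n$ in which all $n$-cells carry the same network. Compatibility is defined in (4) below.

### The theorems

The following are Theorems 1.2 and 1.3 of [GL1], with the additional assertion of its Theorem 6.1. We follow the numbering of the arXiv version. The two sets are described in §3 and §4.

**Theorem A.** *On the eyebolted Vicsek cross,*
$$\sigma^*=\sigma^\#=\frac12\Big(1+\frac{\log21}{\log9}\Big).$$

1. *$B^{\sigma^*}\subset C(K)$ is dense in $L^2(\mu)$ but not in $C(K)$.*
2. *There is a self-similar local regular Dirichlet form on $L^2(\mu)$. There is another local regular Dirichlet form, obtained by reverse recursion, which is not self-similar. Neither has domain $B^{\sigma^*}$.*

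**Theorem B.** *On the Sierpiński sickle,*
$$\sigma^*=\frac12\Big(1+\frac{\log17}{\log7}\Big),\qquad \sigma^\#=\frac{2\log17-\log2}{2\log7}.$$

1. *$B^{\sigma^*}\subset C(K)$ is dense in $C(K)$, and $B^{\sigma^\#}$ is dense in $L^2(\mu)$.*
2. *There are self-similar local regular Dirichlet forms on $L^2(\mu)$, but reverse recursion yields no Dirichlet form on $K$.*

The forms constructed are non-primal: for $n\ge1$, their level-$n$ energies are not multiples of $E_n$.

### Previous work and what is new

The only proof of Theorems A and B that I know is the one in [GL1]. Related later work treats the discretization of Besov norms [GL2], reverse recursion on the gasket [GLQ], and existence criteria for self-similar energies [CGQ].

The present proof makes the following replacements.

| Assertion | Proof in [GL1] | Proof here |
|---|---|---|
| Density in $L^2$ | Quotient networks, graph-directed sets and their dimensions (Thm. 3.2, Prop. 4.4) | Any one nonconstant function suffices (Lemma 2) |
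| Exponents of the cross; non-density in $C(K)$ | Asymptotics of a nonlinear recursion and general criteria (Prop. 5.2, Thms. 4.1, 4.3) | Two substitutions in a one-step formula, and one explicit function |
| Exponents of the sickle | Asymptotics of a three-variable nonlinear recursion (Lemma 5.6, Prop. 5.7) and the same criteria | Cauchy–Schwarz and one series–parallel computation |
| Density in $C(K)$ for the sickle | A multiscale construction on equivalence classes (Lemma 3.4, Prop. 4.2) | One linear extension rule |
| Failure of reverse recursion | Lemma 5.6 and a case analysis | One monotone ratio |

Section 5 is not needed for Theorems A and B. It reproves and strengthens the general exponent formulas of [GL1].

Several ingredients are not new:

- The one-step resistance formulas and the grouping of cells by weights come from [GL1].
- Shorting a network is an idea of Sabot [Sa], also used in [GL1].
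- Reverse recursion goes back to Hattori, Hattori and Watanabe [HHW].
- Lemma 1 is due to Jonsson, Bodin and Gu–Lau [J, Bo, GL2], and Lemma 3 is Kigami's construction [Ki].

We prove what we need of these. No result of [GL1] is assumed.

## 2. Three lemmas

For $\lambda>1$, put
$$\sigma(\lambda)=\frac{\log(N\lambda)}{2\log(1/\rho)},\qquad [u]_\lambda^2=\sup_{n\ge0}\lambda^nE_n(u),\qquad \mathcal B_\lambda=\{u\in C(K):[u]_\lambda<\infty\}.$$
The letters $C,\kappa$ denote positive constants independent of $n$.

**Lemma 1.** *We have $B^{\sigma(\lambda)}=\mathcal B_\lambda$. Every $u:V_*\to\mathbb R$ with $[u]_\lambda<\infty$ extends continuously to $K$, with $\operatorname{osc}_Ku\le C[u]_\lambda$.*

*Proof.* Call two words *neighbours*, $v\sim w$, if $|v|=|w|$ and $K_v\cap K_w\neq\emptyset$. In that case $F_v^{-1}F_w$ is a translation by an element of the finite set $V_0-V_0$. So each word has boundedly many neighbours, and disjoint children of neighbouring $k$-cells are at distance at least $\kappa\rho^k$. Passing to the last neighbouring ancestors gives
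$$\operatorname{dist}(K_v,K_w)\ge\kappa\rho^n\quad\text{for disjoint $n$-cells }K_v,K_w.\tag{1}$$

Suppose that numbers $m_w$ satisfy, for every $n$,
$$\sum_{|w|=n}\Big(\sum_i(m_{wi}-m_w)^2+\sum_{v\sim w}(m_v-m_w)^2\Big)\le M\lambda^{-n}.\tag{2}$$
Then $\bar u(x)=\lim_n m_{\omega_1\cdots\omega_n}$ exists and is independent of the address $\omega$ of $x$. Moreover,
$$\sup_{K_w}|\bar u-m_w|\le\sum_{k\ge0}\ \max_{|v|=k,\ i}|m_{wvi}-m_{wv}|.$$
By Minkowski's inequality, the $\ell^2$-norm of the left side over $|w|=n$ is at most $\sum_k(M\lambda^{-n-k})^{1/2}$. Using (2) again,
$$\sum_{|w|=n}\sum_{v\sim w}\big(\operatorname{osc}_{K_v\cup K_w}\bar u\big)^2\le CM\lambda^{-n}.\tag{3}$$
By (1) and (3), $\bar u$ is continuous, $E_n(\bar u)\le CM\lambda^{-n}$, and $I_{\bar u}(\kappa\rho^n)\le CM(N^2\lambda)^{-n}$. Since $(N^2\lambda)^{-1}=\rho^{\alpha+2\sigma(\lambda)}$, the function $\bar u$ lies in both spaces. We apply this twice.

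First, let $[u]_\lambda<\infty$. Fix $p\in V_0$ and take $m_w=u_w(p)$. Neighbouring cells share a vertex and the first-level graph is connected, so (2) holds with $M=C[u]_\lambda^2$. If $x\in V_n\cap K_w$ and $|w|=n$, then $(u(x)-m_w)^2\le E_n(u)$. Hence $\bar u=u$ on $V_*$. The oscillation bound is (3) with $n=0$.

Second, let $u\in B^{\sigma(\lambda)}$, and take $m_w$ to be the mean of $u$ on $K_w$. By Jensen's inequality, the left side of (2) is at most $CN^{2n}I_u(3\rho^n\operatorname{diam}K)=O(\lambda^{-n})$. By martingale convergence, $\bar u=u$ almost everywhere. ∎

The space $\mathcal B_\lambda$ is stable under $u\mapsto u_w$ and under composition with Lipschitz functions $\mathbb R\to\mathbb R$. It is also stable under *gluing*: members of $\mathcal B_\lambda$ placed on the $n$-cells, and agreeing at common vertices, define a member of $\mathcal B_\lambda$. This follows from $E_{n+k}(u)=\sum_{|w|=n}E_k(u_w)$.

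**Lemma 2.**

(a) *If every function on $V_0$ extends to a member of $\mathcal B_\lambda$, then $\mathcal B_\lambda$ is dense in $C(K)$.*

(b) *If $\mathcal B_\lambda$ contains a nonconstant function, then it is dense in $L^2(\mu)$.*

*Proof.* (a) Let $g\in C(K)$. On each $n$-cell, extend the vertex values of $g$, and truncate the extension at their minimum and maximum. Glue these functions. The result differs from $g$ by at most $\max_{|w|=n}\operatorname{osc}_{K_w}g$, which tends to $0$.

(b) Let $u\in\mathcal B_\lambda$ be nonconstant, and put $\phi(x)=\operatorname{dist}(u(x),u(V_0))$. Then $\phi\in\mathcal B_\lambda$ is nonnegative and vanishes on $V_0$. It is not identically zero, because $u(K)$ is a nondegenerate interval. Rescale it so that $\int\phi\,d\mu=1$.

Fix a word $v$. For $n\ge|v|$, let $\phi_n$ equal $\phi\circ F_w^{-1}$ on each $n$-cell $K_w\subset K_v$, and $0$ elsewhere. By gluing, $\phi_n\in\mathcal B_\lambda$. These functions are uniformly bounded, and $\phi_n$ has the same integral as $1_{K_v}$ over every cell of level at most $n$.

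Indicators of cells span a dense subspace of $L^2$, so $\phi_n\to1_{K_v}$ weakly. A function orthogonal to $\mathcal B_\lambda$ is therefore orthogonal to every $1_{K_v}$, and is zero. ∎

A rule for extending functions from $V_0$ to $V_1$ can be applied independently in each cell, level after level. This produces a function on $V_*$. We call this *iterating* the rule.

The *star* with leg resistances $r=(r_p)_{p\in V_0}$, $r_p>0$, has energy
$$e_r(f)=\min_{z\in\mathbb R}\sum_p\frac{(f(p)-z)^2}{r_p}=\Big(\sum_p\frac1{r_p}\Big)^{-1}\sum_{\{p,q\}}\frac{(f(p)-f(q))^2}{r_pr_q}.$$
This is comparable to $E_0$, nonincreasing in each $r_p$, and homogeneous of degree $-1$ in $r$. A family of stars $r(w)$, indexed by words, is *compatible* if, for all $w$ and $f$,
$$e_{r(w)}(f)=\min\Big\{\sum_ie_{r(wi)}(u_i):\ u\in\mathbb R^{V_1},\ u|_{V_0}=f\Big\}.\tag{4}$$
A minimum of this kind is called the *trace* on $V_0$. It can be computed by the series, parallel and $\Delta$–Y laws, discarding dead ends.

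**Lemma 3.** *Let $r(w)$ be compatible, with all legs of $r(w)$ at most $C\lambda^{-|w|}$ for some $\lambda>1$. Then $\mathcal E_n(u)=\sum_{|w|=n}e_{r(w)}(u_w)$ increases to a local regular Dirichlet form $\mathcal E$ on $L^2(\mu)$, with domain $\mathcal F=\{u\in C(K):\mathcal E(u)<\infty\}$. Its trace on $V_0$ is $e_{r(\emptyset)}$.*

*Proof.* Monotonicity follows from (4), and the bound on the legs gives $[u]_\lambda^2\le C\mathcal E(u)$. The minimizers in (4) extend any function on $V_n$ to $V_*$ with no increase of energy. By Lemma 1, the extension lies in $\mathcal F$. This gives the trace. Truncating on cells as in Lemma 2(a) shows that $\mathcal F$ is dense in $C(K)$, which gives regularity.

Lemma 1 also gives $\|u\|_\infty\le\|u\|_2+C\mathcal E(u)^{1/2}$. So a Cauchy sequence in the form norm converges uniformly. It then converges in the form norm, since $\mathcal E=\sup_n\mathcal E_n$ is lower semicontinuous under pointwise convergence. Thus $\mathcal E$ is closed.

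The Markov property is inherited from the $\mathcal E_n$. If $u,v$ have disjoint compact supports, then $\mathcal E_n(u,v)=0$ for large $n$, so $\mathcal E$ is local. ∎

We use Lemma 3 in two ways.

- For a self-similar form, take $r(w)=\tau_{w_1}\cdots\tau_{w_n}r$ with $0<\tau_i<1$. It suffices to check (4) for $w=\emptyset$. Self-similarity follows from $\mathcal E_{n+1}(u)=\sum_i\tau_i^{-1}\mathcal E_n(u_i)$.
- For reverse recursion, take $r(w)$ depending only on $|w|$.

## 3. Proof of Theorem A

Gu and Lau specify their two sets by pictures. The coordinates here and in §4 are reconstructed from their description, and reproduce their resistance formulas (5.1) and (5.3). Only the pattern of contacts between cells is used.

Let $p_1,p_2,p_3,p_4$ be the corners of a square, counterclockwise from the lower left. Divide it into $81$ squares $(j,k)$, $0\le j,k\le8$. Keep the $17$ squares on the two diagonals, together with the pairs $(7,3),(8,2)$ and $(1,5),(0,6)$. Each pair closes a ring of four cells, an *eyebolt*, on one half of the diagonal $p_2p_4$. Reflecting either eyebolt in that diagonal changes nothing below.

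Here $N=21$ and $\rho=1/9$, and the claimed exponent is $\sigma(9)$.

Write $e_{s,t}$ for the energy of the star $(s,t,s,t)$, so that $E_0=4e_{1,1}$. Put this star on each first-level cell. The resulting network has four arms issuing from the centre.

The arms to $p_1,p_3$ have resistance $9s$. Each arm to $p_2,p_4$ consists of $7t$ in series with a ring, whose two branches have resistances $2t$ and $4s+2t$. Hence
$$\min_{u|_{V_0}=f}\sum_ie_{s,t}(u_i)=e_{s',t'}(f),\qquad s'=9s,\quad t'=9t-\frac{t^2}{s+t}.\tag{5}$$

**Step 1: upper bounds.** Put $\delta(u)=u(p_2)-u(p_4)$. With $s=t=1$, formula (5) gives $9E_1(u)\ge4e_{1,17/18}(u)$. Since $\frac{18}{17}=1+\frac1{17}$ and $(u(p_2)-z)^2+(u(p_4)-z)^2\ge\frac12\delta(u)^2$, we get
$$9E_1(u)\ge E_0(u)+\tfrac2{17}\delta(u)^2.$$
The diagonal $p_2p_4$ consists of $9^n$ diagonals of $n$-cells. So $\delta(u)^2\le9^n\sum_{|w|=n}\delta(u_w)^2$ by Cauchy–Schwarz. Summing the previous inequality over the $n$-cells therefore gives
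$$9^{n+1}E_{n+1}(u)\ge9^nE_n(u)+\tfrac2{17}\delta(u)^2.\tag{6}$$

If $u\in\mathcal B_9$, then (6) forces $u(p_2)=u(p_4)$. Thus $\mathcal B_9$ is not dense in $C(K)$. If $u\in\mathcal B_\lambda$ with $\lambda>9$, then $E_0(u_w)\le9^nE_n(u_w)\to0$ for every $w$, so $u$ is constant.

**Step 2: density in $C(K)$ for $1<\lambda<9$.** Choose $s>0$ with $9-\frac1{s+1}\ge\lambda$. By (5), every $f$ has an extension to $V_1$ with
$$\sum_ie_{s,1}(u_i)\le\lambda^{-1}e_{s,1}(f).$$
Iterating gives $E_n(u)=O(\lambda^{-n})$. By Lemmas 1 and 2(a), $\mathcal B_\lambda$ is dense in $C(K)$. Together with Step 1, this proves $\sigma^*=\sigma^\#=\sigma(9)$.

**Step 3: density of $\mathcal B_9$ in $L^2$.** Let $\ell=(0,\frac12,1,\frac12)\in\mathbb R^{V_0}$. Extend boundary data of the form $a+b\ell$ by putting $a+\frac b9(j+\ell)$ on the cell $(j,j)$, and the constant $a+\frac b2$ on the other twelve cells.

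These values agree at common vertices. The data on each cell are again of the same form, and $E_1=E_0/9$. Iterating from $\ell$ gives a nonconstant member of $\mathcal B_9$. Lemma 2(b) completes part 1.

**Step 4: a self-similar form.** Take $r=(1,1,1,1)$. Let $\tau_i=\frac19$ on the nine cells $(j,j)$, and $\tau_i=\frac{16}{135}$ on the others. The arms to $p_1,p_3$ then have resistance $1$.

With unit weights, each other arm has resistance $\frac{17}2$, of which $1$ lies in the central cell. With the chosen weights it has resistance $\frac19+\frac{15}2\cdot\frac{16}{135}=1$. So (4) holds, and Lemma 3 applies.

**Step 5: reverse recursion.** In (5), $t'$ is continuous in $t$ and $8t<t'<9t$. Put $s_n=9^{-n}$ and $t_0=1$. By the intermediate value theorem, we can choose $t_{n+1}\in(t_n/9,t_n/8)$ so that (5) sends $(s_{n+1},t_{n+1})$ to $(s_n,t_n)$. Lemma 3, with $\lambda=8$, gives a local regular form $(\mathcal E,\mathcal F)$.

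Suppose that this form is self-similar. Let $\mathcal E'$ be the form built from the shifted sequence $(s_{n+1},t_{n+1})$. Then
$$\mathcal E\le\mathcal E'\le9\mathcal E,\qquad \mathcal E(u)=\sum_i\mathcal E'(u_i).$$
Let $K_1$ be the cell at $p_1$. For $g\in\mathcal F$, take $u=g\circ F_1^{-1}$ on $K_1$ and $u=g(p_3)$ elsewhere. Then $\mathcal E'(g)=\mathcal E(u)=\tau_1^{-1}\mathcal E(g)$.

Taking traces gives $e_{s_1,t_1}=\tau_1^{-1}e_{1,1}$. Evaluating at $(1,0,-1,0)$ and $(0,1,0,-1)$ gives $s_1=\tau_1=t_1$. This contradicts $t_1>\frac19$.

Finally, the domains in Steps 4 and 5 are dense in $C(K)$, so neither equals $\mathcal B_9$. ∎

## 4. Proof of Theorem B

Give an equilateral triangle affine coordinates in which $p_1=(0,0)$, $p_2=(7,0)$ and $p_3=(0,7)$. The cell $[j,k]$ has corners $(j,k),(j+1,k),(j,k+1)$, of *types* $1,2,3$ respectively. The sickle has the following cells.

- Five *left* cells $[0,0],\dots,[0,4]$.
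- Three *top* cells $[0,5],[1,5],[0,6]$, which touch pairwise.
- Nine *right* cells, forming a chain from the point $(2,5)$ to $p_2$:
$$[2,4],\ [3,3],\ [3,2],\ [2,2],\ [2,1],\ [3,0],\ [4,0],\ [5,0],\ [6,0].$$

The chain crosses four cells between corners of types $1,2$, three between types $2,3$, and two between types $1,3$. Here $N=17$ and $\rho=1/7$, and the claimed exponents are $\sigma(7)$ and $\sigma(17/2)$.

Put
$$x(f)=f(p_3)-f(p_1),\qquad y(f)=f(p_2)-f(p_1),$$
$$X_n(u)=\sum_{|w|=n}x(u_w)^2,\qquad Y_n(u)=\sum_{|w|=n}y(u_w)^2.$$
Then $X_n+Y_n\le E_n\le3(X_n+Y_n)$.

Consider functions $u$ on $V_1$ with $X_1(u)=0$, so that corners $1$ and $3$ of every cell are shorted. For these, $Y_1$ is the energy of a network with one unit resistor per cell.

Between $p_1$ and $p_2$, the cells $[0,5]$ and $[0,6]$ are in parallel. They are followed in series by $[1,5]$ and seven right cells. The remaining seven resistors are dead ends. The total resistance is $\frac12+8$, so
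$$X_1(u)=0\quad\Longrightarrow\quad y(u)^2\le\tfrac{17}2Y_1(u).\tag{7}$$
The equilibrium potential $h$ of this network has boundary values $(0,1,0)$, with $X_1(h)=0$ and $Y_1(h)=\frac2{17}$.

**Step 1: upper bounds.** Cauchy–Schwarz along the side $p_1p_3$ gives $x(u)^2\le7^nX_n(u)$. Hence, if $u\in\mathcal B_\lambda$ with $\lambda>7$, then $x(u_w)=0$ for every $w$. In particular, $\mathcal B_\lambda$ is not dense in $C(K)$.

For such $u$, inequality (7) applies in every cell, and gives $y(u_w)^2\le(\frac{17}2)^nY_n(u_w)$. If $\lambda>\frac{17}2$, the right side tends to $0$, so $u$ is constant.

**Step 2: density at both exponents.** Define $g$ on $V_1$ by $g(0,k)=k/7$ on the side $p_1p_3$, and $g=0$ elsewhere. Its boundary values are $(0,0,1)$. Also $X_1(g)=\frac17$ and $Y_1(g)=\sum_{k=0}^6(k/7)^2<4$.

Iterate the extension rule
$$f\longmapsto f(p_1)+y(f)\,h+x(f)\,g.$$
By the triangle inequality in $\ell^2$, the resulting function satisfies
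$$X_{n+1}=\tfrac17X_n,\qquad \sqrt{Y_{n+1}}\le\sqrt{\tfrac2{17}Y_n}+2\sqrt{X_n}.\tag{8}$$
So $7^nX_n=X_0$, and $\eta_n=\sqrt{7^nY_n}$ satisfies
$$\eta_{n+1}\le\sqrt{\tfrac{14}{17}}\;\eta_n+2\sqrt{7X_0}.$$
Since $14<17$, the sequence $\eta_n$ is bounded. Thus every $f$ extends to a member of $\mathcal B_7$. By Lemma 2(a), $\mathcal B_7$ is dense in $C(K)$.

For $f=(0,1,0)$, (8) gives $X_n=0$ and $Y_n\le(\frac2{17})^n$. This is a nonconstant member of $\mathcal B_{17/2}$, so that space is dense in $L^2$ by Lemma 2(b). Together with Step 1, this proves both exponent formulas and part 1.

**Step 3: self-similar forms.** Put the star $(a,b,c)$, multiplied by $\tau_L$, $\tau_T$ or $\tau_R$, on each left, top or right cell respectively. Before weighting, the centres of the top cells form a triangle with resistances $a+b$, $b+c$, $c+a$. Its $\Delta$–Y transform has legs
$$\varphi_a=\frac{(a+b)(a+c)}{2(a+b+c)},\qquad\varphi_b=\frac{(a+b)(b+c)}{2(a+b+c)},\qquad\varphi_c=\frac{(a+c)(b+c)}{2(a+b+c)}.$$
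By the series law, the trace on $V_0$ is the star
$$\begin{aligned}a'&=\tau_T(a+\varphi_a)+\tau_L(5a+5c),\\ b'&=\tau_T(b+\varphi_b)+\tau_R(6a+7b+5c),\\ c'&=\tau_T(c+\varphi_c).\end{aligned}\tag{9}$$

Take any $a,b>c>0$, and set $\tau_T=c/(c+\varphi_c)$, so that $c'=c$. Both $\varphi_a/a$ and $\varphi_b/b$ are smaller than $\varphi_c/c$. Hence $\tau_T(a+\varphi_a)<a$ and $\tau_T(b+\varphi_b)<b$.

The equations $a'=a$ and $b'=b$ therefore determine $\tau_L,\tau_R\in(0,1)$. Lemma 3 gives a self-similar local regular form for each such triple $(a,b,c)$.

**Step 4: reverse recursion is impossible.** By the $\Delta$–Y transform, any connected network on $V_0$ is equivalent to a star with $a,b,c\ge0$ and at most one zero leg. In particular $a+c>0$. As in [GL1], the star $(0,b,0)$ is excluded, since it identifies $p_1$ with $p_3$.

Formula (9) remains valid for these stars. Reverse recursion requires an infinite sequence $(a_n,b_n,c_n)$ such that (9), with all weights equal to $1$, sends term $n+1$ to term $n$.

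With these weights, $b'\ge7b+5(a+c)$. Also $a'+c'\le7(a+c)$, because $\varphi_a+\varphi_c\le a+c$. Therefore
$$\frac{b'}{a'+c'}\ge\frac b{a+c}+\frac57.$$
Such a sequence would have $b_0/(a_0+c_0)\ge5n/7$ for every $n$, which is impossible. ∎

## 5. Complement: the general exponent formulas

Return to an arbitrary $K$ as in §1, and put $T_n(f)=\min\{E_n(u):u|_{V_0}=f\}$. Let $\beta_n^-$ and $\beta_n^+$ be the minimum and maximum of $E_0(f)/T_n(f)$ over nonconstant $f$. Such ratios are standard in the study of renormalization; see [Sa] and [CGQ, §3].

Extending cell by cell gives $\beta^-_{m+n}\ge\beta_m^-\beta_n^-$. Summing over cells gives $\beta^+_{m+n}\le\beta_m^+\beta_n^+$. By Fekete's lemma, the limits $\lambda_\pm=\lim_n(\beta_n^\pm)^{1/n}$ exist, and $\beta_n^+\ge\lambda_+^n$.

**Theorem C.** *If $\lambda_->1$, then $\sigma^*=\sigma(\lambda_-)$ and $\sigma^\#=\sigma(\lambda_+)$. Moreover, $B^{\sigma^\#}$ is dense in $L^2(\mu)$.*

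*Proof.* If $\mathcal B_\lambda$ is dense in $C(K)$, its restrictions to $V_0$ fill $\mathbb R^{V_0}$. Extending a basis gives $\beta_n^-\ge\kappa\lambda^n$, so $\lambda\le\lambda_-$.

Conversely, suppose that $\lambda>1$ and $\lambda^k\le\beta_k^-$ for some $k\ge1$. This holds whenever $1<\lambda<\lambda_-$. Minimizing in blocks of $k$ levels extends any $f$ with $E_{jk}\le\lambda^{-jk}E_0(f)$. The inequality $E_n\le\beta_1^+E_{n+1}$ controls the intermediate levels. By Lemma 2(a), $\mathcal B_\lambda$ is dense in $C(K)$. Thus $\sigma^*=\sigma(\lambda_-)$.

If $u\in\mathcal B_\lambda$ is nonconstant, then $E_0(u_w)>0$ for some $w$. So $\beta_n^+\ge\kappa\lambda^n$, and $\lambda\le\lambda_+$. By Lemma 2(b), it remains only to find a nonconstant member of $\mathcal B_{\lambda_+}$.

Fix $k\ge1$ and $1<\lambda<\lambda_+$. For large $M$, choose $u$ on $V_M$ with $E_0(u)=1$ and $E_M(u)\le\lambda_+^{-M}$. Then
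$$\lambda^jE_j(u)\le(\beta_1^+)^k(\lambda/\lambda_+)^M<1\qquad(M-k\le j\le M).$$
Hence the maximum of $\lambda^jE_j(u)$ over $0\le j\le M$ occurs at some $m<M-k$. It follows that $E_m(u)>0$, and that $E_{m+n}(u)\le\lambda^{-n}E_m(u)$ for $n\le k$.

Choose $p,q\in V_0$ such that the numbers $d_w=u_w(p)-u_w(q)$ satisfy
$$D:=\sum_{|w|=m}d_w^2\ge|V_0|^{-2}E_m(u).$$
Define $v=D^{-1}\sum_{|w|=m}d_wu_w$ on $V_k$. Then $v(p)-v(q)=1$, and Cauchy–Schwarz gives
$$E_n(v)\le D^{-1}E_{m+n}(u)\le|V_0|^2\lambda^{-n}\qquad(n\le k).$$

Subtract a constant so that $v$ vanishes at a fixed point of $V_0$. Now let $k\to\infty$ and $\lambda\uparrow\lambda_+$. The level graphs are connected, so the functions $v$ stay bounded at each point of $V_*$. A subsequence converges pointwise to a function with $E_0\ge1$ and $E_n\le|V_0|^2\lambda_+^{-n}$ for all $n$. By Lemma 1, it extends to a nonconstant member of $\mathcal B_{\lambda_+}$. ∎

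To compare this with [GL1], write $T_n(f)=\sum_{\{p,q\}}(f(p)-f(q))^2/R_n(p,q)$. Gu and Lau assume that the rates $R(p,q)=\lim_nR_n(p,q)^{1/n}$ exist and exceed $1$. Since $\beta_n^-$ is comparable to $\min R_n(p,q)$, our $\lambda_-$ is then their $R^*=\min R(p,q)$.

Their $R^\#$ is the least $s$ for which the edges with $R(p,q)\le s$ connect $V_0$. Cauchy–Schwarz along these edges gives $\lambda_+\le R^\#$. Testing the indicator of a component of the graph $\{R(p,q)<R^\#\}$ gives $\lambda_+\ge R^\#$.

Theorem C therefore contains the exponent formulas of [GL1, Theorems 4.1 and 4.3] and the conclusions of [GL1, Proposition 4.4]. It needs no compatible equivalence relation, and none of the hypotheses (4.9), (4.11) and (4.12) of that paper.
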